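\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}_\infty}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\la}{\langle}
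\newcommand{\ra}{\rangle}

\begin{document}

\title[Generic uniqueness in arbitrary codimension]{Generic uniqueness of smooth and singular expanders in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two expanders of mean curvature flow which come out of a generic $C^{1,\alpha}$ cone and have vanishing relative entropy coincide. Dimension and codimension are arbitrary, and each expander may be either a smooth immersion or a minimising cycle with singularities. The exceptional cones lie in countably many Lipschitz hypersurfaces. In particular, a generic cone has at most one entropy minimising expander. This extends a theorem of Deruelle and Schulze on smooth hypersurfaces with $C^{5,\alpha}$ cones.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1\le n<N$ and $\alpha\in(0,1)$. Let $\Gamma^{n-1}\subset\mS^{N-1}\subset\R^N$ be a closed embedded submanifold of class $C^{1,\alpha}$, and let $C(\Gamma)$ be the cone over it. A mean curvature flow leaving $C(\Gamma)$ self-similarly has the form $\sqrt\tau\,\Sigma$, where
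\begin{equation}\label{expander}
\mathbf H=\frac{x^\perp}{2}\quad\text{on }\Sigma .
\end{equation}
This is the Euler--Lagrange equation of the entropy
$$\cE(\Sigma)=\int_\Sigma e^{|x|^2/4}\,d\cH^n .$$
By an \emph{expander asymptotic to $C(\Gamma)$} we mean an integral $n$-varifold $\Sigma$ which is stationary for $\cE$, is a smooth submanifold of multiplicity one outside a compact set, and satisfies $\rho\Sigma\to C(\Gamma)$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$, with multiplicity one, as $\rho\to0$. In codimension one, Ilmanen \cite{Ilm}, see also \cite{Ding}, constructed expanders which minimise $\cE$ on compact sets. They may be singular when $n\ge7$. One cone can have several expanders \cite{AIC}.

Since $\cE(\Sigma)$ is infinite, two expanders with the same cone are compared through their relative entropy
\begin{equation}\label{relent}
\cE_{\Sigma_0,\Sigma_1}:=\lim_{\rho\to\infty}\big(\cE(\Sigma_1\cap B_\rho)-\cE(\Sigma_0\cap B_\rho)\big).
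\end{equation}
Deruelle and Schulze \cite{DS} showed that this limit exists for hypersurfaces with $C^5$ links. Their main theorem concerns smooth embedded hypersurfaces and links of class $C^{k,\alpha}$, $k\ge5$. It states that the cones having two such expanders with $\cE_{\Sigma_0,\Sigma_1}=0$ form a set of first category, and that this set has codimension one among the regular values of the boundary map of Bernstein--Wang \cite{BW1}.

We work with a larger class. Call an expander \emph{admissible} if it is of one of the following two types.
\begin{itemize}
\item[(S)] It is \emph{smooth}: it is given by a smooth proper immersion of a manifold without boundary. No stability is assumed.
\item[(M)] It is \emph{$\delta$-minimising} for some $\delta\in(0,\infty]$: it is the varifold of a locally integral cycle $T$, with coefficients in $\Z$ or $\Z_2$, such that
$$\cE(T\llcorner B_\rho)\le\cE\big((T+\partial Q)\llcorner B_\rho\big)$$
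for every $\rho$ and every integral $(n+1)$-chain $Q$ in $B_\rho$ of mass less than $\delta$. No interior regularity is assumed.
\end{itemize}
For $\delta=\infty$ we say \emph{entropy minimising}. This is the notion called locally entropy minimising in \cite{DS}.

\begin{theorem}[Generic uniqueness: informal statement]\label{informal}
In every dimension and codimension, the $C^{1,\alpha}$ cones which have two different admissible expanders with vanishing relative entropy lie in countably many Lipschitz hypersurfaces. In particular they form a set of first category, also in every $C^{k,\alpha}$ topology and in $C^\infty$.

Every other cone has at most countably many admissible expanders. It has at most one entropy minimising cycle mod $2$, and at most one entropy minimising integral cycle for each orientation of the link.
\end{theorem}

The precise statement is Theorem \ref{main}. It improves on \cite{DS} in four ways. The codimension is arbitrary, singular expanders are allowed, the link needs only $C^{1,\alpha}$ regularity, and the codimension one bound holds for the whole exceptional set, including the cones with degenerate expanders. This bound cannot be improved in general (Remark \ref{sharp}). We make no claim about singular expanders which are not of type (M), nor about existence.

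Let us compare this with other work. Bernstein \cite{Ber} introduced the trace at infinity of the difference of two expanding hypersurfaces, and proved that it vanishes only if the ends agree. Khan \cite{Khan} extended this to higher codimension, for expanders smoothly asymptotic to their cone. Bernstein--Wang \cite{BW2} constructed the relative entropy in codimension one for $C^2$ cones and for rough competitors. These results rely on the curvature decay $|A|=O(|x|^{-1})$, which is not available for $C^{1,\alpha}$ links. For the compact Plateau problem, generic uniqueness goes back to Morgan \cite{Mor} and White \cite{Whi}, and was proved for integral currents of any codimension by Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS}. In higher codimension the singularities of area minimisers cannot always be perturbed away \cite{Liu}, so one should not expect the singular case to reduce to the smooth one.

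The overall plan is that of \cite{Whi,DS}: the derivative of the relative entropy with respect to the cone is the trace at infinity, and the trace is not zero. We write ends as graphs in polar coordinates, where the weight does not depend on the graph and the equation has scalar principal part. For the trace we use a monotone flux in the spirit of Kato \cite{Kato}, in place of the frequency function of \cite{Ber,Khan}. Singular expanders do not come with a Banach manifold of deformations. Instead, we attach the interior of one minimiser to an end asymptotic to a nearby cone, and obtain a two-sided first order expansion of the entropy. The idea of differentiating the least area is due to Morgan \cite{Mor}, and the conclusion parallels Zaj\'i\v cek's theorem on convex functions \cite{Zaj}. For smooth expanders we obtain the same expansion from an analytic Lyapunov--Schmidt reduction, with no appeal to Sard's theorem.

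Section \ref{prelim} contains the estimates at infinity, the unique continuation theorem and the construction of deformations. In Section \ref{renorm} we show that \eqref{relent} exists and compute its differential. Section \ref{generic} proves the main theorem. The appendices collect formulas for graphs and two facts on analytic maps. We use freely the $W^{2,p}$ and Schauder estimates for elliptic and parabolic systems with scalar principal part, and the analytic implicit function theorem in Banach spaces.

\section{Preliminaries}\label{prelim}

Write $r=|x|=e^t$ and identify $\R^N\setminus\{0\}$ with the cylinder $\R\times\mS^{N-1}$. Then $\cE$ is the area in the product metric, weighted by
$$w:=r^ne^{r^2/4}.$$

Fix a smooth closed submanifold $M^{n-1}\subset\mS^{N-1}$ with normal bundle $E$ in the sphere. Choose $\epsilon_0>0$ so that $\Theta(p,v):=(p+v)/|p+v|$ embeds $\{(p,v)\in E:|v|<2\epsilon_0\}$. A section $\gamma$ with $\sup|\gamma|<\epsilon_0$ determines the link $\Gamma_\gamma=\{\Theta(p,\gamma(p))\}$, and we also call $\gamma$ the link. Every link has this form for some $M$, obtained by smoothing it. Whenever we take the graph of a section, the bound $\sup|\cdot|<\epsilon_0$ is understood.

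Let $Z=[\log R,\infty)\times M$ and $Z^\rho=Z\cap\{r\le\rho\}$, with the product metric and measure. We pull back $E$ and its connection to $Z$. The covariant derivative is $D=(\partial_t,\nabla)$, and the index $0$ refers to $t$. The graph of a section $\phi$ over $Z$ is $\{(t,\Theta(p,\phi(t,p)))\}$. Its part over $Z^\rho$ has entropy
$$\cE_\rho(\phi)=\int_{Z^\rho}\cL(\phi)\,w ,$$
where $\cL$ is the area element in the cylinder. By Appendix \ref{graphs}, equation \eqref{expander} becomes
\begin{equation}\label{eq}
g^{ij}D_{ij}\phi+b+\Big(n+\frac{r^2}2\Big)\phi_t=0 .
\end{equation}
Here $g$ is the metric induced by the cylinder. The quantities $\cL$, $g^{ij}$ and $b$ are smooth functions of $(p,\phi,D\phi)$, analytic in $(\phi,D\phi)$. At a solution the first variation is
\begin{equation}\label{firstvar}
d\cE_\rho(\phi)\eta=\int_{r=\rho}w\la P,\eta\ra-\int_{r=R}w\la P,\eta\ra,\qquad P(\phi):=\frac{\partial\cL}{\partial\phi_t}=K\phi_t,
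\end{equation}
where $K=K(p,\phi,D\phi)$ is symmetric and positive definite.

\subsection{Ends}
Fix $0<\beta<\alpha$ with $\beta\le\frac12$. Let $(X,\|\cdot\|)$ be the closure of the smooth sections of $E\to M$ in $C^{1,\beta}$. It is separable and contains $C^{1,\alpha}$. Let $\cS\gamma(t,\cdot)$ be the mollification of $\gamma$ at scale proportional to $1/r$, using an even kernel and a fixed partition of unity. If $\gamma\in C^{1,\theta}$, then $\phi=\cS\gamma$ satisfies
\begin{equation}\label{moll}
\begin{aligned}
|\nabla^j(\phi-\gamma)|&\le Cr^{j-1-\theta}&&(j=0,1),\\
|\partial_t^k\nabla^j\phi|&\le C_{j,k}\,r^{j-1-\theta}&&(k\ge1\text{ or }j\ge2),
\end{aligned}
\end{equation}
with constants proportional to $\|\gamma\|_{C^{1,\theta}}$.

Our norms reflect the parabolic nature of \eqref{eq}. For $z=(t,p)$ with $r=e^t$ large, set, in a radially parallel frame,
$$u^z(y,\sigma):=u\Big(t+\frac{y_0}r-\frac12\log\sigma,\ \exp_p\frac{y'}r\Big),\qquad |y|\le1,\quad\tfrac12\le\sigma\le1 .$$
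Let $\cC^k_\mu$ be the space of $C^{k,\beta}_{\rm loc}$ sections for which $r(z)^\mu u^z$ is bounded in the parabolic H\"older space of order $k+\beta$, uniformly in $z$. Its norm is this bound plus the $C^{k,\beta}$ norm on a fixed large compact set. Since $\partial_yu^z=r^{-1}Du$ and $\partial_\sigma u^z=-u_t/2\sigma$, up to connection terms, we have bounded maps
$$D:\cC^k_\mu\to\cC^{k-1}_{\mu-1},\qquad\partial_t:\cC^k_\mu\to\cC^{k-2}_\mu,\qquad\cC^1_\mu\times\cC^1_\nu\to\cC^1_{\mu+\nu}.$$
Put $\cD:=\cC^3_{1+\beta}$ and $\cY:=\cC^1_{\beta-1}$. An \emph{end with link $\gamma\in X$} is a section $\phi\in\cS\gamma+\cD$. Its \emph{size} is $\|\gamma\|+\|\phi-\cS\gamma\|_\cD$. For an end, $\phi,D\phi\in\cC^1_0$ and $D^2\phi,\,r^2\phi_t\in\cY$, and
\begin{equation}\label{basic}
\begin{gathered}
|\phi-\gamma|+|\phi_t|\le Cr^{-1-\beta},\qquad|\nabla\phi-\nabla\gamma|+|D\phi_t|\le Cr^{-\beta},\\
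|D^2\phi|\le Cr^{1-\beta},
\end{gathered}
\end{equation}
where $C$ is controlled by the size.

\begin{lemma}\label{ends}
Let $\Sigma$ be an expander with link $\gamma\in C^{1,\alpha}$. For large $R$, $\Sigma\setminus B_R$ is the graph of an end $\phi$. Moreover, $\phi-\cS\gamma$ lies in the closure $\cD_0\subset\cD$ of the smooth compactly supported sections, which is separable.
\end{lemma}

\begin{proof}
By the $C^1$ convergence, $\Sigma\setminus B_R$ is the graph of a smooth solution $\phi$ of \eqref{eq}. The function $\Phi(s,p,\tau):=\phi(s-\frac12\log\tau,p)$, $|s|\le1$, converges to $\gamma$ in $C^1$ as $\tau\to0$, and
$$e^{2s}\Phi_\tau=g^{ij}D_{ij}\Phi+b+n\Phi_s .$$
Take local coordinates $y$ for $(s,p)$ and a local frame. Each component solves $\Phi_\tau-a^{ij}\partial_{ij}\Phi=f$, where $a^{ij}$ and $f$ are smooth functions of $(y,\Phi,\partial\Phi)$. Thus $f$ is bounded, and $a^{ij}$ is uniformly elliptic and continuous up to $\tau=0$.

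Let $\ell$ be the first order Taylor polynomial of $\gamma$ at $\bar y$. For large $\Lambda$, the function $h=(|y-\bar y|^2+\Lambda\tau)^{(1+\alpha)/2}$ satisfies $h_\tau-a^{ij}\partial_{ij}h\ge c>0$. The maximum principle gives $|\Phi-\ell|\le Ch$. Hence the functions
$$\lambda^{-1-\alpha}(\Phi-\ell)(\bar y+\lambda y,\lambda^2\sigma)$$
are bounded for $|y|\le2$, $\frac14\le\sigma\le1$, uniformly in $\bar y$ and small $\lambda$. They solve the rescaled equation with right side $\lambda^{1-\alpha}f$. Interior $W^{2,p}$ estimates bound their gradients in a H\"older norm, and Schauder estimates then bound all their derivatives.

At $s=0$ we have $\tau=r^{-2}$ and $\partial_t=-2\tau\partial_\tau$. So $\phi$ satisfies \eqref{moll} with $\theta=\alpha$, and $|\partial_t^k\nabla^j(\phi-\cS\gamma)|\le C_{j,k}r^{j-1-\alpha}$ for all $j,k$. As $\alpha>\beta$, the truncations of $\phi-\cS\gamma$ converge in $\cD$.
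\end{proof}

\subsection{Pointwise estimates and the trace at infinity}

\begin{theorem}\label{trace}
Let $\phi_0,\phi_1$ be ends with the same link, which solve \eqref{eq} for $r\ge R_0$. Put $u=\phi_1-\phi_0$ and $\hat u=r^2wu$.
\begin{enumerate}
\item We have $r^2|u|+|Du|\le Cw^{-1}$. The constant depends only on $M,\beta,R,R_0$ and a bound for the sizes of the ends.
\item The limit $\tr\hat u:=\lim_{t\to\infty}\hat u(t,\cdot)$ exists in $L^2(M)$. If it vanishes, then $u=0$ outside a compact set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g$ be the metric of $\phi_0$ and $\cA_\pm=g^{ij}D_{ij}\pm\frac{r^2}2\partial_t$. Throughout, $r$ is large.

\emph{Step 1: the equations.} Subtracting the two equations gives
$$g^{ij}D_{ij}u+\Big(n+\frac{r^2}2\Big)u_t=\big(g^{ij}(\phi_0)-g^{ij}(\phi_1)\big)D_{ij}\phi_1+b(\phi_0)-b(\phi_1).$$
We apply the mean value theorem on the right and use \eqref{basic}. All coefficients are $O(r^{1-\beta})$, and that of $u_t$ is smaller. Indeed, by \eqref{parity} the derivatives in $\phi_t$ of $b$, $g^{00}$ and $g^{kl}$ ($k,l\ge1$) are $O(r^{-1-\beta})$, while $g^{0k}$ multiplies $D_{0k}\phi_1=O(r^{-\beta})$. Therefore
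\begin{equation}\label{equ}
\Big|g^{ij}D_{ij}u+\Big(n+\frac{r^2}2\Big)u_t\Big|\le C\big(r^{-\beta}|u_t|+r^{1-\beta}|\nabla u|+r^{1-\beta}|u|\big).
\end{equation}
Write $r^2w=e^h$, so that $h'=n+2+r^2/2$ and $h''=r^2$. The expression on the left of \eqref{equ}, multiplied by $e^h$, is
$$g^{ij}D_{ij}\hat u-2h'g^{0j}D_j\hat u+g^{00}(h'^2-h'')\hat u+(h'-2)(\hat u_t-h'\hat u).$$
Since $2h'-h''$ is constant, \eqref{equ} and \eqref{geom} show that both $(U,\cA)=(u,\cA_+)$ and $(U,\cA)=(\hat u,\cA_-)$ satisfy
\begin{equation}\label{ineq}
|\cA U|\le C\big(r^{1-\beta}|DU|+r^{2-\beta}|U|\big).
\end{equation}

\emph{Step 2: proof of (1).} For $1<\theta\le2$, inequality \eqref{ineq} gives, where $U\ne0$,
$$\cA|U|^\theta\ge\theta|U|^{\theta-2}\big((\theta-1)|DU|_g^2-|U||\cA U|\big)\ge-C_\theta r^{2-\beta}|U|^\theta .$$
So $|U|^\theta/k$ has no positive interior maximum if $k>0$ and $\cA k+C_\theta r^{2-\beta}k<0$. Since $g^{00}\to1$, direct computation shows that for $r\ge R_1$ we may take
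$$k=e^{-r^2/5},\ r^{-1}\quad\text{for }\cA_+,\qquad\qquad k=2-r^{-\beta/2},\ e^{r^2/5}\quad\text{for }\cA_- .$$
By \eqref{basic}, $|u|^{5/4}=o(r^{-1})$. Hence $|u|^{5/4}\le Ce^{-r^2/5}+\varepsilon r^{-1}$ for every $\varepsilon>0$, with $C$ fixed by the values at $r=R_1$. Thus $|u|\le Ce^{-4r^2/25}$, and so $|\hat u|^2=o(e^{r^2/5})$. In the same way $|\hat u|^2\le C(2-r^{-\beta/2})+\varepsilon e^{r^2/5}$, so $\hat u$ is bounded.

On balls of radius $r^{-2}$, inequality \eqref{equ} rescales to one with bounded coefficients, and $w$ varies by a bounded factor. The $W^{2,p}$ estimates give $|Du|\le Cw^{-1}$. This proves (1), and also $|D\hat u|\le Cr^2$.

\emph{Step 3: a monotone flux.} From now on, norms and the connection Laplacian $\Delta$ refer to $g$, and $Y=\operatorname{grad}_gt$. By \eqref{geom}, inequality \eqref{ineq} for $\hat u$ also holds with $\Delta-\frac{r^2}2D_Y$ in place of $\cA_-$. For $\Lambda\ge1$ define $q(t)$ and $\omega(t)$ by
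$$q=\Lambda r^{2-\beta},\qquad\omega'^2+\frac{r^2}2\omega'=q,\qquad\omega'>0 .$$
Then $\omega'\le\min(\sqrt q,\,2\Lambda r^{-\beta})$, so $\omega$ has a finite limit. Differentiating the defining relation gives $|\omega''|\le2\omega'$. The section $U=e^\omega\hat u$ satisfies
\begin{equation}\label{eqU}
\Delta U+q|Y|^2U=\Big(\frac{r^2}2+2\omega'\Big)D_YU+\cR,
\end{equation}
where
$$|\cR|\le C\big(r^{1-\beta}|DU|+(r^{1-\beta}\omega'+r^{2-\beta})|U|\big)\le Cr^{1-\beta/2}\big(|DU|+\sqrt q\,|U|\big).$$
In this step no constant depends on $\Lambda$. With $e_i$ an orthonormal frame, let
$$V=\big(q|Y|^2|U|^2-|DU|^2\big)Y+2\sum_i\la D_YU,D_{e_i}U\ra e_i .$$
In $\operatorname{div}V$ the second derivatives other than $\Delta U$ cancel, up to a curvature term of size $O(|U||DU|)$. Using $|\operatorname{Hess}t|\le Cr^{-2\beta}$ and $q^{-1/2}\le r^{-\beta}$, we find
$$\operatorname{div}V=q'|Y|^4|U|^2+2\la\Delta U+q|Y|^2U,D_YU\ra+O(r^{-\beta})\big(q|U|^2+|DU|^2\big).$$
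Let $M_t=\{t\}\times M$, with the measure $d\mu=|Y|^{-1}d\mathrm{vol}_g$. The flux of $V$ through $M_t$ is
$$G(t)=\int_{M_t}\big(q|Y|^4|U|^2-|Y|^2|DU|^2+2|D_YU|^2\big)\,d\mu ,$$
and $G'=\int_{M_t}\operatorname{div}V\,d\mu$. Now insert \eqref{eqU}, and use $q'-q\ge q/2$, $|Y|\to1$ and
$$2|\cR||D_YU|\le\frac{r^2}4|D_YU|^2+Cr^{-\beta}\big(q|U|^2+|DU|^2\big).$$
We obtain $t_0$, independent of $\Lambda$, such that
\begin{equation}\label{mono}
G'\ge G+\frac12\int_{M_t}\big(r^2|D_YU|^2+|DU|^2\big)\,d\mu\qquad\text{for }t\ge t_0 .
\end{equation}

\emph{Step 4: proof of (2).} If $u=0$ for $t\ge t_0$ there is nothing to prove. Otherwise choose $t_1\ge t_0$ with $\hat u\not\equiv0$ on $M_{t_1}$, and normalise $\omega(t_1)=0$. Let $D^\top$ be the derivative along $M_t$. Then $|Y|^2|DU|^2=|D_YU|^2+|Y|^2|D^\top U|^2$, and so
$$G(t_1)\ge\int_{M_{t_1}}\big(q|Y|^4|\hat u|^2-|Y|^2|D^\top\hat u|^2\big)\,d\mu>0$$
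if $\Lambda$ is large. Fix such a $\Lambda$. By \eqref{mono}, $G>0$ on $[t_1,\infty)$.

Let $m(t)=\sup_{s\ge t}\int_{M_s}|U|^2d\mu$, which is finite by (1). Since $|Y|\le1$,
$$G\le qm+\int_{M_t}|D_YU|^2\,d\mu .$$
We claim that $G\le2qm$. Wherever $G>2qm$, \eqref{mono} gives $G'\ge r^2G/4$. Then $G/q$ increases while $m$ does not, so the inequality $G>2qm$ persists, and $G\ge ce^{r^2/8}$. But $G=O(r^4)$ by Step 2. This proves the claim, and in particular $m>0$ on $[t_1,\infty)$.

By \eqref{geom}, $|U_t|\le|D_YU|+Cr^{-1}|DU|$. Integrating \eqref{mono} therefore yields
$$\int_t^{t+1}\|U_t\|^2_{L^2(M)}\le Cr^{-2}G(t+1)\le Cr^{-\beta}m(t).$$
Summing over unit intervals, we see that $U(t,\cdot)$ has a limit $U_\infty$ in $L^2$, with $\|U(t,\cdot)-U_\infty\|^2_{L^2}\le Cr^{-\beta}m(t)$. If $U_\infty=0$, then $m(t)\le Cr^{-\beta}m(t)$, which contradicts $m>0$. As $\omega$ converges, $\tr\hat u$ exists and is nonzero.
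\end{proof}

\subsection{Deformations}
We treat two situations together. In both, $\phi_*$ is the end of an expander with link $\gamma_*\in C^{1,\alpha}$, and is defined for $r\ge R/2$.
\begin{itemize}
\item[(a)] $S=Z$.
\item[(b)] The expander is a smooth immersion $F:S\to\R^N$, and we regard $Z$ as a subset of $S$.
\end{itemize}
For $r\ge R/2$ put $\Psi(z,v)=e^t\Theta(p,\phi_*(z)+v)$. In case (b), $\partial_v\Psi(\cdot,0)$ identifies $E$ with a complement of $TS$ in $S\times\R^N$. Extend this complement over $S$, together with its metric and connection. Extend $\Psi$ by passing to $F(z)+v$ with a cut-off function between $r=3R/4$ and $r=2R/3$. Then $\Psi$ is analytic on the fibres and is a local diffeomorphism near the zero section.

The spaces $\cD$ and $\cY$ make sense over $S$. In case (a) we require here that $v\in\cD$ vanish on $\partial Z$. Let $\zeta(t)$ be a cut-off function, supported in the interior of $Z$ and equal to $1$ near infinity. The image under $\Psi$ of the section
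$$\zeta\,\cS(\gamma-\gamma_*)+v,\qquad v\in\cD,$$
is a graph over $Z$ of an end with link $\gamma$, together with a compact piece in case (b). It solves \eqref{expander} if and only if $\cN(\gamma,v)=0$. Here $\cN$ is the left side of \eqref{eq} on $Z$, and is a quasilinear operator with scalar principal part on all of $S$. Its coefficients extend holomorphically in the $1$-jet to a uniform complex neighbourhood, and $\cC^1_0$ is a Banach algebra. Hence $\cN:X\times\cD\to\cY$ is analytic near $(\gamma_*,0)$.

The following is a version of the reduction in \cite{Whi,BW1}.

\begin{proposition}\label{family}
There are $d\ge0$ and an analytic map $v(\gamma,\kappa)\in\cD$, defined near $(\gamma_*,0)\in X\times\R^d$, with $v(\gamma_*,0)=0$ and the following properties.
\begin{enumerate}
\item The corresponding submanifolds $\Sigma(\gamma,\kappa)$ solve \eqref{expander} outside a fixed compact set.
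\item If $\cN(\gamma,v)=0$ and $(\gamma,v)$ is close to $(\gamma_*,0)$, then $v=v(\gamma,\kappa)$ with $\kappa$ close to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L=\partial_v\cN(\gamma_*,0)$ as $L_0+B$, where
$$L_0=g^{ij}D_{ij}+\zeta\frac{r^2}2\partial_t-c .$$
Here $c\ge0$ is a smooth function of compact support, and $B$ is a first order operator with coefficients in $\cC^1_{\beta-1}$. Let $\tilde r$ be a positive smooth function on $S$ equal to $r$ on $Z$. For $\mu=1$ and $\mu=1+\beta$ we have $L_0\tilde r^{-\mu}\le-\frac14\tilde r^{2-\mu}$ near infinity. We choose $c$ so that this holds everywhere.

We claim that $L_0:\cD\to\cY$ is invertible. The connection is metric, so $L_0|v|\ge-|L_0v|$ where $v\ne0$. Comparison with $\varepsilon\tilde r^{-1}$ shows that $L_0$ is injective. Given $f\in\cY$, the Dirichlet problems $L_0v=f$ on a compact exhaustion of $S$ are uniquely solvable, by the maximum principle and the Fredholm alternative. Their solutions satisfy $|v|\le C\|f\|_\cY\,\tilde r^{-1-\beta}$, so a subsequence converges to a solution on $S$. In the variables $(y,\sigma)$, the operator $r(z)^{-2}L_0$ becomes $g^{ij}\partial_{ij}-e^{2y_0/r(z)}\partial_\sigma$ plus lower order terms, with coefficients uniformly bounded in the H\"older norm of order $1+\beta$. Parabolic Schauder estimates near infinity, and elliptic ones on the compact part, give $\|v\|_\cD\le C\|f\|_\cY$. This proves the claim.

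Let $\chi_\rho(t)$ equal $1$ for $r\le\rho$ and $0$ for $r\ge2\rho$. Since $B$ maps $\cD$ to $\cC^1_{2\beta-1}$, the norm of $(1-\chi_\rho)B:\cD\to\cY$ is $O(\rho^{-\beta})$. So $L-\chi_\rho B$ is invertible for a large $\rho$, while $\chi_\rho B$ is compact. Thus $L$ is Fredholm of index zero, and the ranges of $L$ and $\chi_\rho B$ together span $\cY$.

Let $d=\dim\ker L$. Choose compactly supported $\mathbf e_1,\dots,\mathbf e_d$ spanning a complement of the range of $L$. Choose $\ell_1,\dots,\ell_d\in\cD^*$ restricting to a basis of $(\ker L)^*$. Then $L-\sum\ell_j(\cdot)\mathbf e_j$ is invertible, and we define $v(\gamma,\kappa)$ by solving
$$\cN(\gamma,v)=\sum_j\big(\ell_j(v)-\kappa_j\big)\mathbf e_j$$
with the implicit function theorem. This gives (1). For (2), take $\kappa_j=\ell_j(v)$.
\end{proof}

\section{Renormalization of the entropy}\label{renorm}

Fix an end $\phi_*$ as above. Proposition \ref{family}, in case (a) and with $\kappa=0$, provides \emph{reference ends} $\phi^\gamma$ for $\gamma$ near $\gamma_*$. They depend analytically on $\gamma$, all agree on $\partial Z$, and satisfy $\phi^{\gamma_*}=\phi_*$. They solve \eqref{eq} on the support of a fixed cut-off function $\chi(t)$, which vanishes near $\partial Z$ and equals $1$ near infinity.

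Let $\cG$ be the Banach space of $C^1$ sections over $Z$ with norm $\sup e^{r^2/6}(|u|+|Du|)$. For $u\in\cG$ define
$$J(\gamma,u):=\int_Z\big[\cL(\phi^\gamma+u)-\cL(\phi^\gamma)-d\cL(\phi^\gamma)(\chi u)\big]\,w ,$$
and let $J_\rho$ be the same integral over $Z^\rho$. Where $\chi=1$ the bracket is quadratically small in $(u,Du)$. It is therefore $O(e^{-r^2/3})$, locally uniformly on a complex neighbourhood of the domain of $J$. Hence $J$ is analytic, and $J_\rho\to J$ together with its derivatives. Integrating the linear term by parts, we have for large $\rho$
\begin{equation}\label{Jrho}
J_\rho(\gamma,u)=\cE_\rho(\phi^\gamma+u)-\cE_\rho(\phi^\gamma)-\int_{r=\rho}w\la P(\phi^\gamma),u\ra .
\end{equation}

Let $\Sigma$ be an expander with link $\gamma$ near $\gamma_*$ which is the graph of an end $\phi$ outside $B_R$. By Theorem \ref{trace}, $u=\phi-\phi^\gamma$ lies in $\cG$. We set
\begin{equation}\label{defF}
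\cF(\Sigma):=\cE(\Sigma\cap B_R)+J(\gamma,u).
\end{equation}

\begin{proposition}\label{exists}
The relative entropy \eqref{relent} exists and is finite for any two expanders with the same $C^{1,\alpha}$ link. Whenever $\cF$ is defined on both,
$$\cE_{\Sigma_0,\Sigma_1}=\cF(\Sigma_1)-\cF(\Sigma_0).$$
\end{proposition}

\begin{proof}
By \eqref{basic} and Theorem \ref{trace}, the boundary term in \eqref{Jrho} is $O(\rho^{-3-\beta})$. So $\cE(\Sigma\cap B_\rho)-\cE_\rho(\phi^\gamma)\to\cF(\Sigma)$, which gives the formula. For an arbitrary pair, take $R$ large and let $\phi_*$ be the end of $\Sigma_0$.
\end{proof}

Let $K_*$ be the value of $K$ at $\phi=\gamma_*$, $D\phi=(0,\nabla\gamma_*)$. It is a continuous, positive definite endomorphism of $E$. Part (2) of the next theorem extends the differential formula of \cite{DS}.

\begin{theorem}\label{diff}
Let $\phi=\phi^\gamma+u$ be an end with link $\gamma$ which solves \eqref{eq} on all of $Z$.
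\begin{enumerate}
\item For $\dot u\in\cG$ we have $\partial_uJ(\gamma,u)\dot u=-\int_{r=R}w\la P(\phi),\dot u\ra$.
\item If $\gamma=\gamma_*$, then for $\psi\in X$
$$\partial_\gamma J(\gamma_*,u)\psi=-\frac12\int_M\la K_*\tr\hat u,\psi\ra .$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{basic} and Theorem \ref{trace}, $wu_t$ is bounded and
\begin{equation}\label{Pdiff}
w\big(P(\phi)-P(\phi^\gamma)\big)=K(\phi)\,wu_t+O(r^{-1-\beta}).
\end{equation}
From \eqref{firstvar} and \eqref{Jrho},
$$\partial_uJ_\rho\,\dot u=\int_{r=\rho}w\la P(\phi)-P(\phi^\gamma),\dot u\ra-\int_{r=R}w\la P(\phi),\dot u\ra .$$
The first integral tends to zero, which proves (1).

For (2), let $\dot\phi$ and $\dot P$ be the derivatives of $\phi^\gamma$ and $P(\phi^\gamma)$ at $\gamma_*$ in the direction $\psi$. Then $\dot\phi\in\cS\psi+\cD$ vanishes on $\partial Z$ and tends to $\psi$ uniformly, and $\dot P$ is bounded. Both $\phi$ and $\phi_*$ solve \eqref{eq} on $Z$, so
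$$\partial_\gamma J_\rho\,\psi=\int_{r=\rho}w\la P(\phi)-P(\phi_*),\dot\phi\ra-\int_{r=\rho}w\la\dot P,u\ra .$$
The last term is $O(\rho^{-2})$. Put $k(t)=\int_M\la K_*u(t,\cdot),\psi\ra$. Since $K(\phi)\to K_*$ uniformly, \eqref{Pdiff} shows that $wk'\to\partial_\gamma J\,\psi$. Now $k\to0$, and
$$(r^{-2}w^{-1})'=-\big(\tfrac12+o(1)\big)w^{-1}.$$
By l'H\^opital's rule, $r^2wk\to-2\,\partial_\gamma J\,\psi$. On the other hand, $r^2wk\to\int_M\la K_*\tr\hat u,\psi\ra$ by Theorem \ref{trace}.
\end{proof}

\section{Generic uniqueness}\label{generic}

A \emph{Lipschitz hypersurface} of $X$ is a set
$$\{\gamma+h(\gamma)\xi:\gamma\in\ker\lambda\},$$
where $\lambda\in X^*$, $\xi$ is a smooth section with $\lambda(\xi)=1$, and $h:\ker\lambda\to\R$ is Lipschitz. Let $\cX$ be the space of sections of class $C^{k,\alpha}$ ($k\ge1$), $C^k$ ($k\ge2$) or $C^\infty$. Because $\xi$ is smooth, such a set meets $\cX$ in a Lipschitz graph over $\cX\cap\ker\lambda$. This graph is closed and nowhere dense in $\cX$.

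\begin{theorem}\label{main}
Let $1\le n<N$ and $\alpha\in(0,1)$, and let $M^{n-1}\subset\mS^{N-1}$ be any smooth closed submanifold. Let $\cB$ be the set of links $\gamma\in C^{1,\alpha}$, $\sup|\gamma|<\epsilon_0$, for which there are two admissible expanders asymptotic to $C(\Gamma_\gamma)$ with different supports and vanishing relative entropy.
\begin{enumerate}
\item The set $\cB$ is contained in countably many Lipschitz hypersurfaces. In particular, $\cB\cap\cX$ is of first category in each of the spaces $\cX$. The part of $\cB$ which arises from pairs of smooth expanders is contained in countably many real analytic hypersurfaces.
\item If $\gamma\notin\cB$, then up to equality of supports there are at most countably many admissible expanders asymptotic to $C(\Gamma_\gamma)$.
\item If $\gamma\notin\cB$, then at most one entropy minimising cycle mod $2$ is asymptotic to $C(\Gamma_\gamma)$. The same holds for integral cycles inducing a given orientation of the link.
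\end{enumerate}
\end{theorem}

\begin{remark}
The set $\cB$ is also null for every Gaussian measure of full support on $X$ or on $C^k$. Indeed, a Lipschitz hypersurface meets each line with direction close to $\xi$ at most once, and some such direction lies in the Cameron--Martin space.
\end{remark}

\begin{remark}
In \cite{DS} cones are described by parametrisations $f\in C^{k,\alpha}(M;\R^N)$. The exceptional set is of first category in that space too. Locally, the section $\gamma_f$ describing the link of $f$ depends continuously on $f$ as an element of $X$. Replacing $\gamma_f$ by $\gamma_f+s\xi$, while keeping $|f|$ and the projection of $f$ to $M$ fixed, deforms $f$ continuously in $C^{k,\alpha}$. So the preimage of a Lipschitz hypersurface is closed and has empty interior.
\end{remark}

We first propagate equality of ends to the interior, by an argument like the one used for the Plateau problem in \cite{Mor,CMMS}. We need the following partial regularity theorem. An $n$-dimensional cycle which minimises mass in small balls of a smooth Riemannian manifold is a smooth embedded submanifold, with locally constant multiplicity, off a closed set of Hausdorff dimension at most $n-2$. This is due to Almgren \cite{Alm} for $\Z$, see also \cite{DLS}, and to Federer \cite{Fed} for $\Z_2$.

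\begin{lemma}\label{ucp}
Two admissible expanders which agree outside a compact set have the same support. If they are $\delta$-minimising cycles which agree there as cycles, then they are equal.
\end{lemma}

\begin{proof}
A $\delta$-minimising cycle minimises mass in small balls for the metric $e^{r^2/2n}dx^2$, since the cone over a small cycle has small mass. So for $i=0,1$ there is a compact set $\Sing_i$ with $\cH^{n-1}(\Sing_i)=0$, and a proper immersion $F_i:S_i\to\R^N\setminus\Sing_i$ which parametrises the rest of $\Sigma_i$. In case (S) we take $\Sing_i=\emptyset$. The image of $F_i$ is dense in the support. Its local sheets are real analytic, since they solve an analytic elliptic system.

Every component $\Omega$ of $S_i$ is unbounded. Suppose not. The monotonicity formula and $\cH^{n-1}(\Sing_i)=0$ provide cut-off functions $\eta_j\to1$, vanishing near $\Sing_i$, with $\int_\Omega|\nabla\eta_j|\to0$. The first variation of $\Omega$ along $\eta_jx$ then gives $\int_\Omega(n+r^2/2)e^{r^2/4}=0$, which is absurd.

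Let $\Omega$ be a component of $S_0$. A closed $\cH^{n-1}$-null set does not disconnect it, so $\Omega'=\Omega\setminus F_0^{-1}(\Sing_1)$ is connected and dense in $\Omega$. Consider the points of $\Omega'$ at which the germ of $F_0$ is a sheet of $F_1$. They form an open set. It is nonempty because $\Omega$ is unbounded, and closed in $\Omega'$ by the properness of $F_1$ and analyticity. So the support of $\Sigma_0$ lies in that of $\Sigma_1$, and the converse follows by symmetry.

For cycles, each component of the common regular set is unbounded. Its multiplicity and orientation are therefore determined near infinity.
\end{proof}

Next we sort the admissible expanders with $C^{1,\alpha}$ links into countably many \emph{classes}, each a separable metric space. All members of a class are graphs outside $B_{R/2}$, for a fixed integer $R$.
\begin{itemize}
\item For type (S) we also fix a compact manifold with boundary $W$, and identify $F^{-1}(\overline B_{2R})$ with $W$. We use the topology of
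$$(\gamma,\ \phi-\cS\gamma,\ F|_W)\in X\times\cD_0\times C^\infty(W;\R^N).$$
\item For type (M) we also fix $\delta\in\{1,\frac12,\frac13,\dots\}$, the coefficient group and, for $\Z$, the orientation of $M$. We use the topology of $(\gamma,\ \phi-\cS\gamma,\ T\llcorner B_R)$, with the flat norm on the last factor.
\end{itemize}
By Lemma \ref{ends}, each admissible expander belongs to a class for every sufficiently large $R$.

\begin{proposition}\label{expansion}
Fix reference ends through $\phi_*$ as in Section \ref{renorm}. Let $\Sigma_*$ be an admissible expander with link $\gamma_*$ and end $\phi_*+u_*$, in a class of radius $R$. Put $\lambda=\partial_\gamma J(\gamma_*,u_*)$ and let $\eta>0$. Then a neighbourhood of $\Sigma_*$ in its class is a countable union of sets on each of which
\begin{equation}\label{strict}
\big|\cF(\Sigma')-\cF(\Sigma)-\lambda(\gamma'-\gamma)\big|\le\eta\|\gamma'-\gamma\| .
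\end{equation}
Here $\gamma,\gamma'$ are the links of $\Sigma,\Sigma'$. For type {\rm(S)}, on each of these sets $\cF$ is the restriction of an analytic function of $\gamma$ whose differential is within $\eta$ of $\lambda$.
\end{proposition}

\begin{proof}
\emph{Type {\rm(M)}.} The section $u=\phi-\phi^\gamma$ depends continuously on $T$ in $C^1$. By Theorem \ref{trace} it is locally uniformly $O(e^{-r^2/4})$ in $C^1$, so it also depends continuously on $T$ in $\cG$.

Let $T,T'$ be close to $\Sigma_*$, with ends $\phi^\gamma+u$ and $\phi^{\gamma'}+u'$. With $\chi_\rho$ as before, set
$$u_\rho=u'+\chi_\rho(u-u'),\qquad T_\rho=T\llcorner B_R+\operatorname{graph}(\phi^{\gamma'}+u_\rho).$$
Since $\phi^{\gamma'}=\phi^\gamma$ on $\partial Z$, the chain $T_\rho$ is a cycle. It agrees with $T'$ outside $B_{2\rho}$.

We check that $T_\rho$ is a competitor for $T'$. The affine homotopy between the two graphs is a chain $Q_1$ of mass at most $C\|u-u'\|_\cG$. The cycle $T_\rho-T'-\partial Q_1$ is the sum of $(T-T')\llcorner B_R$ and a ribbon in $\partial B_R$ of mass at most $C\|u-u'\|_\cG$. It thus has small flat norm, so it equals $A+\partial Q_2$ with $A$ and $Q_2$ in $\overline B_R$ and of small mass. The cycle $A$ bounds its cone. Hence $T_\rho-T'=\partial Q$, where $Q$ has compact support and mass less than $\delta$ for all $\rho$, provided the neighbourhood is small.

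Minimality of $T'$ and \eqref{Jrho} now give
$$0\le\cE(T\llcorner B_R)-\cE(T'\llcorner B_R)+J(\gamma',u_\rho)-J(\gamma',u').$$
Letting $\rho\to\infty$ and using dominated convergence, we obtain
\begin{equation}\label{transplant}
\cF(T')-\cF(T)\le J(\gamma',u)-J(\gamma,u).
\end{equation}
As $\partial_\gamma J$ is continuous, the right side is at most $\lambda(\gamma'-\gamma)+\eta\|\gamma'-\gamma\|$ in a small neighbourhood. Exchanging $T$ and $T'$ gives \eqref{strict} on the whole neighbourhood.

\emph{Type {\rm(S)}.} Apply Proposition \ref{family}, case (b), to $\Sigma_*$. A member of the class close to $\Sigma_*$ is the image under $\Psi$ of a section $\zeta\,\cS(\gamma-\gamma_*)+v$ with $v$ small in $\cD$. On $Z$ this follows from the closeness of the ends, and on the rest of $S$ from the closeness of the immersions of $W$. It is therefore one of the $\Sigma(\gamma,\kappa)$.

Write the end of $\Sigma(\gamma,\kappa)$ as $\phi^\gamma+u(\gamma,\kappa)$. By Theorem \ref{trace} and Lemma \ref{twoconst}, $u(\gamma,\kappa)$ is analytic with values in $\cG$. Let $f_{\rm int}(\gamma,\kappa)$ be the entropy of the part of $\Sigma(\gamma,\kappa)$ over $S\setminus Z$. Then
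$$f(\gamma,\kappa):=f_{\rm int}(\gamma,\kappa)+J\big(\gamma,u(\gamma,\kappa)\big)$$
is analytic.

Suppose that $\Sigma(\gamma,\kappa)$ is an expander, with end $\phi$. Then $f(\gamma,\kappa)=\cF(\Sigma(\gamma,\kappa))$. The first variation of $f_{\rm int}$ is the boundary term $\int_{r=R}w\la P(\phi),\dot u\ra$, because the reference ends are fixed on $\partial Z$. By Theorem \ref{diff}(1) this cancels $\partial_uJ\,\dot u$. So at such a point
$$\partial_\kappa f=0,\qquad\partial_\gamma f=(\partial_\gamma J)(\gamma,u).$$
In particular $\partial_\gamma f(\gamma_*,0)=\lambda$. We shrink the domain of $f$ so that $\|\partial_\gamma f-\lambda\|<\eta$ on it.

Apply Lemma \ref{zeros} to $\partial_\kappa f$, and put $f_j(\gamma)=f(\gamma,h_j(\gamma))$. Each expander $\Sigma(\gamma,\kappa)$ is joined to some $(\gamma,h_j(\gamma))$ by a path on which $\gamma$ is fixed and $\partial_\kappa f=0$. Along this path $f$ is constant. Thus
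$$\cF(\Sigma(\gamma,\kappa))=f_j(\gamma),\qquad df_j(\gamma)=\partial_\gamma f(\gamma,h_j(\gamma)).$$
Cover each open set $\{\|df_j-\lambda\|<\eta\}$ by countably many balls contained in it. On each ball, \eqref{strict} follows from the mean value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Fix two classes with the same $R$. Consider the pairs $(\Sigma_0,\Sigma_1)$ in their product which have a common link, different supports and $\cE_{\Sigma_0,\Sigma_1}=0$. They form a separable metric space, and there are countably many choices of the two classes. By Lindel\"of's theorem it suffices to treat a neighbourhood of one such pair $(\Sigma_0^*,\Sigma_1^*)$, with link $\gamma_*$.

Choose the reference ends through the end $\phi_*$ of $\Sigma_0^*$, and write the end of $\Sigma_1^*$ as $\phi_*+u_*$. By Lemma \ref{ucp} and Theorem \ref{trace}, $\tr\hat u_*\neq0$. By Theorem \ref{diff}, the functional in Proposition \ref{expansion} is zero for $\Sigma_0^*$, while for $\Sigma_1^*$ it is
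$$\lambda(\psi)=-\frac12\int_M\la K_*\tr\hat u_*,\psi\ra .$$
As $K_*$ is invertible, there is a smooth section $\xi$ with $\lambda(\xi)=1$. Apply Proposition \ref{expansion} to both expanders with $\eta=1/(4\|\xi\|)$, and fix one of the resulting sets for each.

Let $(\Sigma_0,\Sigma_1)$ and $(\Sigma_0',\Sigma_1')$ be two of our pairs in the product of these sets, with links $\gamma$ and $\gamma'$. By Proposition \ref{exists}, $\cF(\Sigma_0)=\cF(\Sigma_1)$ and $\cF(\Sigma_0')=\cF(\Sigma_1')$. Subtracting the two instances of \eqref{strict} gives
$$|\lambda(\gamma'-\gamma)|\le\frac{\|\gamma'-\gamma\|}{2\|\xi\|}.$$
Write $\gamma=\bar\gamma+s\xi$ and $\gamma'=\bar\gamma'+s'\xi$ with $\bar\gamma,\bar\gamma'\in\ker\lambda$. Then $|s'-s|\le\|\bar\gamma'-\bar\gamma\|/\|\xi\|$. So these links lie on the graph of a Lipschitz function on a subset of $\ker\lambda$, and this function extends to all of $\ker\lambda$.

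If both classes are of type (S), the links lie in the zero set of the difference of two analytic functions. The derivative of this difference along $\xi$ is at least $\frac12$, so its zero set is an analytic hypersurface.

(2) Fix $\gamma$, and apply Proposition \ref{expansion} at each admissible expander with link $\gamma$, taking $\phi_*$ to be its own end. By \eqref{strict} with $\gamma'=\gamma$ and Lindel\"of's theorem, these expanders fall into countably many sets within which all relative entropies vanish. If $\gamma\notin\cB$, the members of each set have the same support.

(3) Let $T,T'$ be entropy minimising, with the same link, coefficients and orientation at infinity. Take $\phi_*$ to be the end of $T$. In the proof of \eqref{transplant}, closeness was needed only to bound the mass of $Q$. So for $\delta=\infty$ that inequality applies, with $\gamma'=\gamma$, to $(T,T')$ and to $(T',T)$. Hence $\cE_{T,T'}=0$; for smooth hypersurfaces this was observed in \cite{DS}. If $\gamma\notin\cB$, the supports of $T$ and $T'$ agree, and Lemma \ref{ucp} gives $T=T'$.
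\end{proof}

\begin{remark}\label{sharp}
Suppose that two different smooth expanders have vanishing relative entropy, and that $d=0$ for both in Proposition \ref{family}. Then all members of both families are expanders, and the proof of (1) shows that $\cB$ contains an analytic hypersurface.

An example is the union of the coordinate axes in $\R^2$. Let $\Sigma_0$ consist of the two expanding graphs of Ecker--Huisken \cite{EH} in the first and third quadrants, and let $\Sigma_1$ be its rotation by $\pi/2$. By symmetry $\cE_{\Sigma_0,\Sigma_1}=0$. Each curve is a Lipschitz graph in some direction $e$. The function $\la\nu,e\ra$ is then a strict supersolution of the Jacobi operator and is bounded away from zero. So there are no decaying Jacobi fields, and $d=0$.
\end{remark}

\appendix

\section{Geometry of graphs in the cylinder}\label{graphs}

Parametrise the graph of $\phi$ by $F=(t,\Theta(p,\phi))$, and put $\iota=\partial_v\Theta$. Since $\Theta$ is a local diffeomorphism, $\eta\mapsto(\iota\eta)^\perp$ is an isomorphism from $E_p$ to the normal space of the graph. Second derivatives of $\phi$ enter the Hessian of $F$ only through $\iota D_{ij}\phi$. So the mean curvature in the cylinder is
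$$\mathbf H_{\rm cyl}=\big(\iota(g^{ij}D_{ij}\phi+b)\big)^\perp ,$$
where $b=b(p,\phi,D\phi)$ is smooth, and analytic in $(\phi,D\phi)$. The vector $\partial_t+\iota\phi_t$ is tangent to the graph, so $\partial_t^\perp=-(\iota\phi_t)^\perp$. The Euler--Lagrange equation $\mathbf H_{\rm cyl}=(w'/w)\,\partial_t^\perp$ is therefore \eqref{eq}.

The reflection $t\mapsto-t$ is an isometry of the cylinder. Hence, for $k,l\ge1$,
\begin{equation}\label{parity}
g^{00},\ g^{kl},\ b\ \text{ are even in }\phi_t,\qquad g^{0k}\ \text{ is odd in }\phi_t .
\end{equation}
The field $Y=\operatorname{grad}_gt=g^{0j}\partial_j$ satisfies $|Y|^2=g^{00}=1-|\partial_t^\perp|^2$. Also $\operatorname{Hess}_gt=\la A,\partial_t^\perp\ra$, where $A$ is the second fundamental form in the cylinder. For an end, \eqref{basic} thus gives, on $Z$,
\begin{equation}\label{geom}
\begin{gathered}
|g^{00}-1|\le Cr^{-2-2\beta},\qquad|Y-\partial_t|\le Cr^{-1-\beta},\\
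|\operatorname{Hess}_gt|\le Cr^{-2\beta},\qquad|Dg|\le Cr^{1-\beta}.
\end{gathered}
\end{equation}

Finally, let $\cL_0$ be the area element of the slice $\{t=\text{const}\}$ of the graph, and $\Pi$ the projection to its normal space in the sphere. Neither depends on $\phi_t$, and $\cL^2=\cL_0^2(1+|\Pi\iota\phi_t|^2)$. So $\partial\cL/\partial\phi_t=K\phi_t$, where
$$\la K\eta,\eta'\ra=\cL_0^2\,\cL^{-1}\la\Pi\iota\eta,\Pi\iota\eta'\ra$$
is symmetric and positive definite.

\section{Analytic maps}

\begin{lemma}\label{twoconst}
Let $u$ be an analytic map from an open subset of a real Banach space into the bounded $C^1$ sections over $Z$. Suppose that $|u(y)|+|Du(y)|\le Ce^{-r^2/4}$ for all $y$. Then $u$ is analytic with values in $\cG$.
\end{lemma}

\begin{proof}
Near $y_0$, extend $u$ to a bounded holomorphic map on a complex ball of radius $3a$. Take real $y,y'$ with $\|y-y_0\|<a$ and $\|y'\|=a$, and a point $z\in Z$. The function
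$$\zeta\mapsto\big(u,Du\big)(y+\zeta y')(z)$$
is holomorphic on the unit disc. It is bounded by $C$ there, and by $Ce^{-r^2/4}$ on the real diameter. For $|\zeta|$ below a universal constant, the harmonic measure of the diameter in the half disc is at least $2/3$. The two constants theorem bounds the function by $Ce^{-r^2/6}$ for such $\zeta$. So $u$ is bounded in the norm of $\cG$ on a smaller complex ball. By Cauchy's estimates its Taylor series converges in $\cG$.
\end{proof}

\begin{lemma}\label{zeros}
Let $X$ be a separable Banach space, $O\subset X\times\R^d$ open, and $\mathbf g:O\to\R^m$ analytic. There are countably many analytic maps $h_j$ from open subsets of $X$ to $\R^d$, with graphs in $O$, which have the following property. Every zero $(\gamma,\kappa)$ of $\mathbf g$ can be joined to some $(\gamma,h_j(\gamma))$ by a piecewise $C^1$ path of zeros along which $\gamma$ is constant.
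\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $\kappa=(\kappa',\kappa_d)$ and $\partial=\partial/\partial\kappa_d$. By the implicit function theorem and separability, each of the sets
$$\{\partial^k\mathbf g_i=0,\ \partial^{k+1}\mathbf g_i\neq0\},\quad k\ge0,\ 1\le i\le m,\qquad\text{and}\qquad O\cap\{\kappa_d\in\mathbb Q\}$$
is a countable union of analytic graphs $\kappa_d=h(\gamma,\kappa')$. Consider a zero of $\mathbf g$ which lies in none of the sets of the first kind. There $\partial^k\mathbf g=0$ for all $k$, so $\mathbf g$ vanishes on a segment through it in the $\kappa_d$ direction. Along this segment we can move to a point with $\kappa_d$ rational. Thus every zero is joined to a zero on one of countably many graphs. Now apply the induction hypothesis to each of the maps $\mathbf g(\gamma,\kappa',h(\gamma,\kappa'))$.
\end{proof}

\end{document}
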